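\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Hawking Power of Dilaton Black Holes near Maximal Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tunneling methods give the Hawking temperature $T_H$ of dilaton black holes,
but not the power $L$ that reaches infinity. The difference matters near
maximal charge, where the horizon area $A$ vanishes and $T_H$ may diverge. In
this letter we derive the exact leading behavior of $L$ in that limit for a
massless scalar field, with all frequencies and partial waves under control.
For the static black hole with coupling $\alpha$, the power is proportional to
$AT_H^4$ if $\alpha<1$ and diverges as $T_H^2$ if $\alpha>1$. The $T_H^2$ law
also holds for the rotating Kaluza-Klein black hole, superradiant modes
included. For the Kerr-Sen black hole, which contains the static case
$\alpha=1$, the transmission coefficients oscillate faster and faster but the
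power converges. We obtain its limit as a sum of integrals of an elementary
function.
\end{abstract}

\maketitle

\section{introduction}

Hawking \cite{hawking} showed that a black hole emits each field mode with a
thermal occupation number, multiplied by the probability that the mode crosses
the exterior geometry. The temperature can be recovered by treating the
emission as tunneling, either along null geodesics \cite{parikh} or through the
Hamilton-Jacobi equation \cite{HJ}. Ren, Li and Liu \cite{RLL} did this for the
static, Kaluza-Klein and Kerr-Sen dilaton black holes, and Moretti and
Pinamonti \cite{MP} later gave a rigorous version of the method for Killing
horizons. These calculations are local at the horizon and leave the
transmission probability undetermined.

Near maximal charge the temperature alone does not tell us how much a dilaton
black hole radiates. Holzhey and Wilczek \cite{HW} argued that for $\alpha>1$ a
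growing barrier shuts off the radiation although $T_H\to\infty$, and they left
$\alpha=1$ undecided. Giddings and Strominger \cite{GS} estimated a nonzero
rate for $\alpha=1$. Koga and Maeda \cite{KM} integrated the modes $l\le1$
numerically for all three families and found a divergent static rate for
$\alpha>1$. Recently Huang and Zhang \cite{HZ} found numerically that
$M^2L\to2.85\times10^{-6}$ for the static hole with $\alpha=1$, and noticed
resonances in its transmission. Analytic transmission coefficients are known at
low frequency \cite{DGM,GK} and for linear dilaton black holes, which are not
asymptotically flat \cite{CFM,Li}. To our knowledge, the limiting law of the
total power has not been derived for general coupling or for the two rotating
families.

In this letter we derive it for the three families of \cite{RLL}. The results
are Eqs.~(\ref{res1}), (\ref{res2}), (\ref{res3}) and (\ref{res4}). We start
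from Hawking's flux formula on a fixed background and make no further
approximation. The main tool is a bound on barrier penetration which is uniform
in the charge, so that the limit can be taken inside the sum over modes. We set
it up first for the static black hole.

\section{Hawking power of spherically symmetric dilaton black hole}

The action
\begin{equation}
S=\frac{1}{16\pi}\int d^4x\sqrt{-g}\,
\big[{\cal R}-2(\nabla\phi)^2-e^{-2\alpha\phi}F^2\big]\;,\qquad\alpha\ge0\;,
\end{equation}
has the static solution \cite{GM}
\begin{eqnarray}
&&ds^2=-\frac{\Delta}{R^2}dt^2+\frac{R^2}{\Delta}dr^2+R^2d\Omega^2\;,\qquad
e^{\alpha\phi}=\frac Rr\;,\nonumber\\
&&\Delta=(r-r_+)(r-r_-)\;,\qquad R=r\Big(1-\frac{r_-}{r}\Big)^{\gamma}\;,\qquad
\gamma=\frac{\alpha^2}{1+\alpha^2}\;.
\end{eqnarray}
Its mass and charge obey $2M=r_++(1-2\gamma)r_-$ and $Q^2=(1-\gamma)r_+r_-$.
With $\delta=1-r_-/r_+$, the temperature and area are
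\begin{equation}
T_H=\frac{\delta^{1-2\gamma}}{4\pi r_+}\;,\qquad A=4\pi r_+^2\delta^{2\gamma}\;,
\end{equation}
and maximal charge is the limit $\delta\to0$. The power radiated in a neutral,
minimally coupled massless scalar field is \cite{hawking,page}
\begin{equation}\label{L}
L=\frac1{2\pi}\sum_{l,m}\int_0^\infty
\frac{\omega\,{\cal T}_{lm}\,d\omega}{e^{4\pi k}-1}\;,\qquad
k=\frac{\omega-m\Omega_H}{4\pi T_H}\;,
\end{equation}
where ${\cal T}_{lm}$ is the transmission coefficient. In this section the
angular velocity $\Omega_H$ is zero.

We use the radial variables
\begin{equation}\label{xy}
x=\frac{r-r_-}{r_+-r_-}\in(1,\infty)\;,\qquad
y=\ln\Big(1-\frac1x\Big)\in(-\infty,0)\;,
\end{equation}
so that $\partial_y=x(x-1)\partial_x$. A prime denotes $\partial_x$. The radial
wave equation is
\begin{equation}\label{ode}
\psi_{yy}+q\psi=0\;,
\end{equation}
where
\begin{equation}\label{qs}
q=k^2w-l(l+1)x(x-1)\;,\qquad w=x^{4\gamma}\big[1+\delta(x-1)\big]^{4-4\gamma}\;.
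\end{equation}
From now on $\psi$ is the solution that behaves as $e^{-iky}$ at the horizon.
Since $q=k^2+O(e^y)$ there, $\psi$ depends continuously on the parameters on
any bounded range of $x$. Let $f$ be the solution outgoing at infinity with
unit flux, ${\rm Im}(\bar ff_y)=1$. Write $W(\psi,f)=\psi f_y-\psi_yf$,
abbreviated to $W$. Expanding $\psi$ in $f,\bar f$ and using conservation of
flux gives
\begin{equation}\label{TW}
{\cal T}=\frac{4k}{|W|^2}\;,\qquad |W(\psi,\bar f)|^2=|W|^2-4k\;.
\end{equation}

We need three estimates, which we derive in a form that also covers the
rotating holes. Let $\sigma>0$ be a dimensionless frequency and $K=1+l+\sigma$.
The letters $c,C$ denote positive constants which may change from line to line.
They may depend on $\alpha$, or on the fixed spin ratio $j$ of the later
sections, but not on the charge or the mode. Suppose that for
$x\ge x_0\ge1+c$ one has
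\begin{equation}\label{hyp}
q=\sigma^2w+\tilde q\;,\qquad|\tilde q|\le CK^2x^2\;,\qquad
2+c\le\frac{xw'}{w}\le C\;,\qquad\Big|\frac{x^2w''}{w}\Big|\le C\;,
\end{equation}
with $w>0$. Then $n(x)=\sigma\sqrt w/x$ grows at least as a fixed positive
power of $x$. For (\ref{qs}),
\begin{equation}\label{logw}
\frac{xw'}{w}=4\gamma+(4-4\gamma)\frac{\delta x}{1-\delta+\delta x}\;.
\end{equation}
Thus (\ref{hyp}) holds with $\sigma=k$, taking $x_0=2$ if $\alpha>1$ and
$x_0=3/\delta$ if $\alpha\le1$.

The first estimate is the Liouville-Green theorem (\cite{olver}, Chap.~6). For
$F=\sigma^2w$ it provides a solution $F^{-1/4}e^{i\Theta}(1+e_1)$, with
$\Theta=\int\sqrt F\,dy$, for which $|e_1|$ and $|\partial_ye_1|/\sqrt F$ are
at most $e^{\cal V}-1$. Here
\begin{equation}
{\cal V}=\int_y^0\big|F^{-1/4}(F^{-1/4})_{yy}+\tilde qF^{-1/2}\big|dy
\le CK^2\int_x^\infty\frac{dx}{xn}\le\frac{CK^2}{n(x)}\;.
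\end{equation}
Wherever $x\ge x_0$ and $n\ge K^2$, we therefore have, uniformly,
\begin{equation}\label{wkb}
f=F^{-1/4}e^{i\Theta}\big[1+O(K^2/n)\big]\;,\qquad
f_y=iF^{1/4}e^{i\Theta}\big[1+O(K^2/n)\big]\;.
\end{equation}
This lets us pass to limits. Put $x=\Lambda z$, with $\Lambda=1$ or
$\Lambda\to\infty$. Suppose that $K$ and $x_0/\Lambda$ stay bounded, and that
$q/[x(x-1)]$ and $n$ converge locally uniformly in $z$, the latter to a
positive function. By (\ref{wkb}), the data of $\sqrt\Lambda f$ at a fixed
large $z$ are bounded. Every limit point solves the limiting equation, has unit
flux and obeys (\ref{wkb}), so it has no incoming part. Hence, up to a constant
phase, $\sqrt\Lambda f$ and its $z$ derivative converge to those of the
outgoing solution of the limiting equation.

The second estimate concerns a point $x_2\ge x_0$ such that
\begin{equation}\label{x2}
q\ge0\;\;\hbox{and}\;\;q'\ge0\;\;\hbox{for}\;\;x\ge x_2\;,\qquad
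c\le n(x_2)\le CK\;.
\end{equation}
Let $X\ge x_2$ be the first point with $n\ge K^2$. Then $X\le CK^Cx_2$, and
(\ref{wkb}) gives $|f|^2\le C/X$ and $|f_y|^2+q|f|^2\le CK^2X$ at $X$. The last
quantity has derivative $q_y|f|^2\ge0$, so $|f_y|^2\le CK^2X$ on all of
$[x_2,X]$. This interval has $y$-length at most $C/x_2$. Integrating over it,
we get
\begin{equation}\label{fb}
|f(x_2)|^2\le CK^C/x_2\;.
\end{equation}

The third estimate bounds $W$ from below. Any real solution can be written as
$\chi={\rm Im}(\bar\xi f)$ with $|\xi|=|W(f,\chi)|$. Evaluating its Wronskian
with $\psi$ at the horizon gives
\begin{equation}
|W(\psi,\chi)|^2={\cal E}\equiv\lim_{y\to-\infty}(\chi_y^2+k^2\chi^2)\;.
\end{equation}
On the other hand, $2|W(\psi,\chi)|\le|\xi|\,(|W|+|W(\psi,\bar f)|)$. With
(\ref{TW}) this yields, for either sign of $k$,
\begin{equation}\label{WE}
|W|^2\ge2k+\frac{\cal E}{|W(f,\chi)|^2}\;.
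\end{equation}
Choose $\chi=0$ and $\chi_y=1$ at $x_2$. Then $|W(f,\chi)|=|f(x_2)|$, and
(\ref{fb}) gives
\begin{equation}\label{main}
|W|^2\ge2k+cK^{-C}x_2\,{\cal E}\;.
\end{equation}
If $q\le0$ on $[x_1,x_2]$, then $\chi\le0$ there and $\chi_y$ increases
inwards. By comparison with a constant potential, $\chi_y$ gains at least a
factor $\cosh\kappa d$ across any subinterval of $y$-length $d$ on which
$q\le-\kappa^2$.

We now apply this to (\ref{qs}). Put $U=w/[x(x-1)]$, so that
$q=x(x-1)[k^2U-l(l+1)]$. By (\ref{logw}), $xU'/U$ is increasing, so $U$ falls
from $+\infty$ to a single minimum and rises again to $+\infty$. If $q$ is
negative somewhere, it is therefore negative on exactly one interval
$(x_1,x_2)$. At its outer end $n^2=l(l+1)(1-1/x_2)$, so (\ref{x2}) holds
provided $x_2\ge x_0$. For $x\le x_1$ the ratio $q/w$ decreases, and
\begin{equation}
\Big(\frac{\chi_y^2+q\chi^2}{w}\Big)_y
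=-\frac{w_y}{w^2}\chi_y^2+\Big(\frac qw\Big)_y\chi^2\le0\;.
\end{equation}
Since $w=1$ at the horizon,
\begin{equation}\label{Es}
{\cal E}\ge\chi_y(x_1)^2/w(x_1)\;.
\end{equation}
For $l=0$ the ratio $q/w$ is constant, and (\ref{Es}) holds at any point $x_1$.

On an interval $[X,2X]$ with $X\ge2$ and $k^2U\le l(l+1)/2$, we may take
$\kappa=lX/2$ and $d\ge1/(2X)$. Such an interval multiplies $\chi_y$ by at
least $\cosh(l/4)$. Now $U\le C$ on $[2,2x_0]$. If $l\ge\max(1,C_1k)$ with
$C_1$ large, it follows that $x_1<2$, that $x_2>x_0$, and that $[2,4]$ is such
an interval. Equations (\ref{main}) and (\ref{Es}) then give
${\cal T}_l\le Cke^{-cl}$. Using ${\cal T}_l\le1$ for the remaining $l$, we find
for every charge
\begin{equation}\label{dom}
\sum_l(2l+1){\cal T}_l\le C(1+k)^2\;.
\end{equation}

Let $\alpha>1$. As $\delta\to0$, the function $q$ tends to
\begin{equation}\label{q0}
q^0=k^2x^{4\gamma}-l(l+1)x(x-1)\;.
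\end{equation}
Since $x_0=2$ is fixed, both $\psi$ and $f$ converge. Thus ${\cal T}_l$ tends
to the transmission coefficient ${\cal T}^0_l>0$ of (\ref{q0}). Dominated
convergence, based on (\ref{dom}), gives
\begin{equation}\label{res1}
\lim_{\delta\to0}\frac{L}{T_H^2}=8\pi\sum_l(2l+1)\int_0^\infty
\frac{k\,{\cal T}^0_l\,dk}{e^{4\pi k}-1}\;,\qquad\alpha>1\;.
\end{equation}
The right side is finite, positive, and depends only on $\alpha$. The barrier
of \cite{HW} does grow without bound, but in units of $T_H$ it approaches a
fixed shape. At fixed mass the power diverges as
$\delta^{-2(\alpha^2-1)/(\alpha^2+1)}$.

The divergence also occurs for the fields of the theory itself. The axial
photon mode $l=1$ obeys a Schr\"odinger equation in
$dr_*=\sqrt w\,dy/(4\pi T_H)$ with the potential (\cite{HW}, Eq.~(4.6))
\begin{equation}
V=e^{\alpha\phi}\frac{d^2e^{-\alpha\phi}}{dr_*^2}
+\frac{\Delta}{R^4}\Big(2+\frac{4Q^2}{r^2}\Big)\;.
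\end{equation}
From $\alpha\phi'=\gamma(1-\delta)/[x(1-\delta+\delta x)]$ and (\ref{logw}) one
has $|V|\le CT_H^2x(x-1)/w$. For $\alpha>1$ this gives
$\int|V|dr_*\le CT_H\int_1^\infty x^{-2\gamma}dx\le CT_H$. Visser's bound
\cite{visser}, ${\cal T}\ge{\rm sech}^2(\int|V|dr_*/2\omega)$, then shows that
this mode carries a power of at least $cT_H^2$.

Next let $\alpha<1$, and put $\tau=\delta^{2-2\gamma}=4\pi AT_H^2$. Here the
transmission is of order $\tau$, so (\ref{dom}) has to be refined. By
(\ref{dom}), the range $k>\delta^{-(1-2\gamma)/2}$ contributes less than any
power of $\delta$ to $L/T_H^2$, and we discard it. We shall use
$w\le Cx^{4\gamma}$ for $x\le x_0$, and $\tau^2x^4\le w\le C\tau^2x^4$ for
$x\ge x_0$. Set
\begin{equation}
X_k=C_2(1+k)^{1/(1-2\gamma)}=O(\delta^{-1/2})\;,
\end{equation}
with $C_2$ so large that $k^2U\le1$ on $[X_k,x_0]$.

For $l\ge1$ the barrier contains $[X_k,x_0]$, and hence $N$ consecutive
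intervals $[X,2X]$ of the above kind, where
$N\ge\frac12\log_2(1/\delta)-C$. Moreover $w(x_1)\le X_k^4$, and $n(x_2)\ge1$
implies $x_2\ge c/(k\tau)$. Therefore
\begin{equation}
{\cal T}_l\le C\tau(1+k)^C\,l^C\,[\cosh(l/4)]^{-2N}\;,
\end{equation}
and all $l\ge1$ together contribute $o(\tau)$ to $L/T_H^2$.

For $l=0$ take $x_2=z_1/(k\tau)$ with a small constant $z_1$. For small
$\delta$ this point lies beyond $x_0$ and satisfies (\ref{x2}). For
$2\le X\le x_2$,
\begin{equation}\label{I}
I\equiv\int_{y(X)}^{y(x_2)}k^2w\,|y|\,dy\le C\big(k^2X^{4\gamma-2}+z_1^2\big)\;.
\end{equation}
With $X=X_k$, $C_2$ large and $z_1$ small, we have $I\le1/4$. As long as
$|\chi_y|\le2$ one has $|\chi|\le2|y|$, so (\ref{ode}) gives
$|\chi_y-1|\le2I\le1/2$ on the whole interval. Equations (\ref{main}) and
(\ref{Es}), with $x_1=X_k$, yield the dominating bound
${\cal T}_0\le C\tau(1+k)^C$.

It remains to find the limit of ${\cal T}_0/\tau$ at fixed $k$. Any solution
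obeys $(\psi-y\psi_y)_y=yk^2w\psi$ and $\psi_{yy}=-k^2w\psi$. On $[X,x_2]$ it
follows that
\begin{equation}\label{volt}
\Big|\big[\psi-y\psi_y\big]_X^x\Big|\le I\sup|\psi|\;,\qquad
|y\psi_y|\le|y|\,|\psi_y(X)|+I\sup|\psi|\;.
\end{equation}
If $I\le1/4$, these imply $\sup|\psi|\le2(|\psi|+2|y\psi_y|)_{x=X}$. Let
$\psi^0$ be the horizon solution of
\begin{equation}\label{s0}
\psi^0_{yy}+k^2x^{4\gamma}\psi^0=0\;.
\end{equation}
For this equation (\ref{volt}) holds with $x_2=\infty$ and
$I=O(X^{4\gamma-2})$. Hence $y\psi^0_y\to0$, and $\psi^0$ has a finite limit
$\psi_\infty(k)$ as $x\to\infty$. This limit is not zero. Otherwise the
independent solutions ${\rm Re}\,\psi^0$ and ${\rm Im}\,\psi^0$ would both tend
to zero, whereas the solution with data $(1,0)$ at large $X$ tends to $1+O(I)$.

Now let $\delta\to0$ and then $X\to\infty$ in (\ref{volt}). At $x_2$ we obtain
$\psi=\psi_\infty+O(z_1^2)$ and $y\psi_y=O(z_1^2)$. In the variable $z=k\tau x$
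the equation tends to the flat one, $(z^2f_z)_z+z^2f=0$. Up to a phase,
\begin{equation}
f/\sqrt{k\tau}\to e^{iz}/z\;,\qquad\sqrt{k\tau}\,f_y\to(iz-1)e^{iz}\;.
\end{equation}
Evaluating $W$ at $z=z_1$ and letting $z_1\to0$, we find
$k\tau|W|^2\to|\psi_\infty|^2$, that is,
${\cal T}_0/\tau\to4k^2/|\psi_\infty|^2$. The power is thus given by
\begin{equation}\label{res2}
\lim_{\delta\to0}\frac{L}{AT_H^4}=128\pi^2\int_0^\infty
\frac{k^3\,dk}{|\psi_\infty(k)|^2\,(e^{4\pi k}-1)}\;,\qquad\alpha<1\;,
\end{equation}
which is again finite and positive.

For $\alpha=0$ one has $|\psi_\infty|=1$, and (\ref{res2}) is the known
Reissner-Nordstr\"om value $\pi^2/30$. For $\alpha=1/\sqrt3$, Eq.~(\ref{s0}) is
hypergeometric, as in \cite{GK}. It gives
$|\psi_\infty|^2=\tanh(\pi k)/(\pi k)$ and the constant
$96[\zeta(4)-\zeta(5)]/\pi^2$. So the zero-frequency cross section $A$ of
\cite{DGM} gives the right power of $T_H$ for $\alpha<1$, but in general not
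the right constant. The case $\alpha=1$ is treated in Sec.~IV. We next include
rotation.

\section{Hawking power of Kaluza-Klein dilaton black hole}

The rotating solution for $\alpha=\sqrt3$ is \cite{KK}
\begin{eqnarray}
ds^2&=&-\frac{1-Z}{B}dt^2-\frac{2auZ\sin^2\theta}{B}dtd\varphi
+\frac{B\Sigma}{\Delta}dr^2+B\Sigma d\theta^2\nonumber\\
&&+\Big[B(r^2+a^2)+\frac{a^2Z\sin^2\theta}{B}\Big]\sin^2\theta d\varphi^2\;,
\end{eqnarray}
where $\Delta=r^2-2\mu r+a^2$, $\Sigma=r^2+a^2\cos^2\theta$,
$Z=2\mu r/\Sigma$ and $B^2=1+(u^2-1)Z$. The parameter $u=(1-\nu^2)^{-1/2}$ is
the boost factor, and $M=\mu(1+u^2)/2$. With $r_\pm=\mu\pm\sqrt{\mu^2-a^2}$ and
$\epsilon=r_+-r_-$,
\begin{equation}\label{TO}
T_H=\frac{\epsilon}{8\pi\mu r_+u}\;,\qquad\Omega_H=\frac{a}{2\mu r_+u}\;.
\end{equation}
We approach maximal charge by letting $u\to\infty$ at fixed $j=a/\mu\in[0,1)$.

The wave equation separates \cite{KM}. In the variables (\ref{xy}), with
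$\sigma=2\mu u\omega$ and $k=(\sigma r_+-am)/\epsilon$, it takes the form
(\ref{ode}) with
\begin{eqnarray}
q&=&[k+\sigma(x-1)]^2+x(x-1)(\sigma^2P-\lambda)\;,\label{qr}\\
P&=&\frac{r}{2\mu}+\frac{r^2+a^2}{4\mu^2u^2}\;.\label{PKK}
\end{eqnarray}
Here $\lambda$ is the eigenvalue of $-\nabla^2_{S^2}+a^2\omega^2\sin^2\theta$,
so that $0\le\lambda-l(l+1)\le\sigma^2/(4u^2)$. The power is
\begin{equation}\label{Lr}
L=\frac{1}{8\pi\mu^2u^2}\sum_{l,m}\int_0^\infty{\cal I}_{lm}\,d\sigma\;,\qquad
{\cal I}_{lm}=\frac{\sigma{\cal T}_{lm}}{e^{4\pi k}-1}
=\frac{4\sigma k}{|W|^2(e^{4\pi k}-1)}\;.
\end{equation}
Condition (\ref{hyp}) holds with $w=x^2+x(x-1)P$ and $x_0=1+h$ for any fixed
$h>0$, because $P$ is a quadratic polynomial with $P\ge c$ and $xP'\ge cP$.

We first bound ${\cal I}_{lm}$ independently of $u$. The new difficulty is that
superradiant modes have $k<0$, where flux conservation does not bound
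$|{\cal T}|$. Fix a small $h$ with $\rho\equiv a/r_++h<1$. If $k\ge hl$, then
${\cal T}\le1$ and $\sigma\le Ck$, and at a given $k$ there are at most
$C(1+k)^2$ such pairs $(l,m)$. These modes are dominated by
$Ck/(e^{4\pi k}-1)$, which has a finite sum and integral.

Suppose instead that $k<hl$. Then $l\ge1$, $\sigma<\rho l$ and $|k|\le Cl$. Put
$x_m=\max(1,1-k/\sigma)$. The corresponding radius $r_m=\max(r_+,am/\sigma)$
obeys $\sigma r_m\le\rho r_+l$. Since $a^2/(2\mu r_+)=r_-/(2\mu)<1/2$, for
$1\le x\le(1+2h)x_m$ we have
\begin{equation}
\sigma^2P\le\Big[(1+2h)\frac{\rho^2r_+}{2\mu}+\frac{C}{u^2}\Big]l^2\le\frac35l^2
\end{equation}
when $h$ is small and $u$ is large. On the interval
$(1+h)x_m\le x\le(1+2h)x_m$ we also have $0\le k+\sigma(x-1)\le3hlx_m$ and
$x(x-1)\ge hx_m^2$. There
\begin{equation}\label{bar}
q\le\Big(9h-\frac25\Big)l^2x(x-1)\le-\frac h4l^2x_m^2\;.
\end{equation}
This interval has $y$-length at least $h/(4x_m)$, so it multiplies $\chi_y$ by
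at least $\cosh(cl)$.

The shape of $q$ is simple. Since $P'>0$ and $P''\ge0$, one has $q'''>0$, and
$q'(1)=2k\sigma+\sigma^2P(1)-\lambda<0$. Thus $q$ decreases from $k^2$ to a
single negative minimum and then increases. Let $(x_1,x_2)$ be the interval
where it is negative. The quantity $\chi_y^2+q\chi^2$ decreases up to $x_1$, so
${\cal E}\ge\chi_y(x_1)^2\ge\cosh^2(cl)$. This includes the case $k=0$, where
$x_1=1$. Finally, $q(x_2)=0$ and $x_2\ge(1+2h)x_m$ imply
\begin{equation}
\tfrac12(h-2h^2)l^2\le n(x_2)^2\le\sigma^2+\lambda\;,
\end{equation}
so (\ref{x2}) holds. Equation (\ref{main}) becomes
\begin{equation}\label{Wr}
|W|^2\ge ce^{cl}x_2-Cl\;.
\end{equation}
Since ${\cal I}_{lm}\le Cl^2/|W|^2$ and $\sigma<l$, this dominates all modes
above some fixed $l_0$. It also covers small $\sigma$ for $l\le l_0$, because
$n\le C\sigma x$ forces $x_2\ge c/\sigma$.

We are left with finitely many $(l,m)$ and a compact range of $\sigma>0$. Along
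any sequence with $u\to\infty$ and $\sigma$ convergent, $|W|$ tends to $|W^0|$,
the Wronskian for
\begin{equation}\label{q0r}
q^0=[k+\sigma(x-1)]^2+x(x-1)(bx+b_0)\;,
\end{equation}
where $b=\sigma^2\epsilon/(2\mu)>0$ and $b_0=\sigma^2r_-/(2\mu)-l(l+1)$. It is
therefore enough to show that $W^0$ never vanishes. We adapt the integral
transformation which Whiting introduced for the Kerr metric, and which
Shlapentokh-Rothman extended to real frequencies \cite{whiting}.

If $W^0=0$, the horizon solution $\psi^0$ is outgoing, and at infinity it is
proportional to $x^{-3/4}e^{2i\sqrt{bx}}$. The equation is singular only at
$0,1,\infty$, and this asymptotic form persists for $0\le\arg x\le\pi/2$
(\cite{olver}, Chap.~7, in the variable $\sqrt x$). So $\psi^0$ and its
derivative decay faster than any power along the line from $1$ to $1+i\infty$.
With $k_-=k-\sigma$, the function $H=(x-1)^{-ik}x^{ik_-}\psi^0$ satisfies
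\begin{equation}
[x(x-1)H']'+2i(\sigma x+k_-)H'+(bx+b_0+i\sigma)H=0\;.
\end{equation}
Near $x=1$ it is $(x-1)^{-2ik}$ times an analytic function that does not vanish
there. For $z\ge0$ define
\begin{equation}
G(z)=\int_1^{1+i\infty}e^{izx}H(x)\,dx\;,
\end{equation}
which is smooth up to $z=0$. We multiply the equation for $H$ by $e^{izx}$ and
integrate by parts. The boundary term at $x=1$ is proportional to
$\lim[(x-1)H'+2ikH]=0$. The result is
\begin{equation}
(z^2G_z)_z-iYG_z-\frac i2Y_zG+(2k_-z+b_0)G=0\;,\qquad Y=z^2+2\sigma z+b\;.
\end{equation}
Multiplying by $\bar G$ and taking the imaginary part shows that
\begin{equation}
{\cal J}=z^2\,{\rm Im}(\bar GG_z)-\tfrac12Y|G|^2
\end{equation}
is constant. At $z=0$ it equals $-b|G(0)|^2/2\le0$. At large $z$ the endpoint
$x=1$ gives $G=G_1e^{iz}z^{-1+2ik}[1+O(1/z)]$ with $G_1\ne0$, and
$G_z=iG+O(z^{-2})$. Hence ${\cal J}=|G_1|^2/2>0$, a contradiction.

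Dominated convergence now applies to all of (\ref{Lr}). With (\ref{TO}) it
gives
\begin{equation}\label{res3}
\lim_{u\to\infty}\frac{L}{T_H^2}=\frac{8\pi r_+^2}{\epsilon^2}
\sum_{l,m}\int_0^\infty\frac{\sigma\,{\cal T}^0_{lm}\,d\sigma}{e^{4\pi k}-1}\;,
\end{equation}
where ${\cal T}^0_{lm}$ is the transmission coefficient of (\ref{q0r}). The
right side is finite, positive, and depends only on $j$. At fixed mass the
power thus diverges as $1/(1-\nu^2)$ for every $j<1$. For $j=0$,
Eq.~(\ref{q0r}) reduces to (\ref{q0}) with $\gamma=3/4$, and we recover
(\ref{res1}). The last family behaves differently.

\section{Hawking power of Kerr-Sen dilaton black hole}

Sen's rotating black hole of heterotic string theory \cite{sen} has the metric
\begin{eqnarray}
ds^2&=&-\frac{\Delta-a^2\sin^2\theta}{\Sigma}dt^2
-\frac{4\mu ura\sin^2\theta}{\Sigma}dtd\varphi
+\frac\Sigma\Delta dr^2+\Sigma d\theta^2\nonumber\\
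&&+\frac{(\Delta+2\mu ur)^2-\Delta a^2\sin^2\theta}{\Sigma}
\sin^2\theta d\varphi^2\;.
\end{eqnarray}
Now $u=\cosh^2\beta$ and $\Sigma=r^2+a^2\cos^2\theta+2\mu r(u-1)$, while
$\Delta$, $r_\pm$ and $\epsilon$ are as before. The charges are $M=\mu u$,
$Q=\mu\sinh2\beta/\sqrt2$ and $J=Ma$, so that $j=a/\mu=J/(M^2-Q^2/2)$. For
$a=0$ this is the static metric with $\alpha=1$. Equations (\ref{TO}),
(\ref{qr}) and (\ref{Lr}) remain valid, with $\sigma=2M\omega$ and
\begin{equation}
P=\frac{r}{\mu u}+\frac{\Delta}{4\mu^2u^2}
=2\delta\Big(x+\frac{r_-}{\epsilon}\Big)+\delta^2x(x-1)\;,\qquad
\delta=\frac{\epsilon}{2M}\;.
\end{equation}
We again let $u\to\infty$, that is $\delta\to0$, at fixed $j\in[0,1)$.

The bounds of the last section carry over. The argument for $k\ge hl$ is
unchanged. For $k<hl$, note that $P',P''>0$ and that $P$ is smaller than
(\ref{PKK}) when $u\ge2$. Hence (\ref{bar}), the shape of $q$ and the bounds on
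$n(x_2)$ are the same. Condition (\ref{hyp}) now holds with $x_0=z_0/\delta$
for any fixed $z_0>0$, and we choose $z_0$ with $\rho(1+z_0)<1$. At $x_0$,
\begin{equation}
q/x^2=\sigma^2(1+z_0)^2-\lambda+O(\delta l^2)<0
\end{equation}
for small $\delta$. So $x_2>z_0/\delta$, and (\ref{Wr}) gives
$|W|^2\ge ce^{cl}$ for all these modes. Thus ${\cal I}_{lm}$ has a dominating
function independent of $\delta$, and we may study each mode separately.

The geometry develops a long throat, $1\ll x\ll1/\delta$. To describe it, put
$s=-\ln|y|=\ln x+O(1/x)$ and write a solution of (\ref{ode}) as $e^{-s/2}v$.
This preserves Wronskians. For a fixed mode and $2\le x\le1/\delta$,
\begin{equation}\label{thr}
v_{ss}+\big[p^2+O(1/x+\delta x)\big]v=0\;,\qquad
p^2=\sigma^2-\big(l+\tfrac12\big)^2\;.
\end{equation}
At the inner end of the throat the limiting equation is (\ref{qr}) with $P=0$
and $\lambda=l(l+1)$. At the outer end, in the variable $z=\delta x$, it is
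\begin{equation}\label{out}
(z^2f_z)_z+\big[\sigma^2(1+z)^2-l(l+1)\big]f=0\;.
\end{equation}
By Sec.~II, $f/\sqrt\delta$ converges to the outgoing solution of (\ref{out}).

Let first $p^2<0$ and $k\ne0$. For $X$ large and $z_1$ small, the bracket in
(\ref{thr}) is below $p^2/2$ on $[X,z_1/\delta]$. Take the real solution $\chi$
with $v=0$ and $v_s=1$ at $x=z_1/\delta$. Then $|W(f,\chi)|$ stays bounded as
$\delta\to0$, while $v_s(X)\to\infty$. On $1<x\le X$ the equation converges,
and for $k\ne0$ the limit of ${\cal E}$ is a positive definite form in the data
at $X$. So ${\cal E}\to\infty$, and (\ref{WE}) shows that
${\cal I}_{lm}\to0$. All superradiant modes belong to this case.

Let now $p>0$, which implies $k>0$. The inner equation is that of the linear
dilaton black hole \cite{CFM,Li}, with horizon solution
\begin{equation}
\psi^0=(x-1)^{-ik}x^{i(k-\sigma)}\,
{}_2F_1\big(\tfrac12-i\sigma+ip,\tfrac12-i\sigma-ip;1-2ik;1-x\big)\;.
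\end{equation}
At large $x$ it behaves as $x^{-1/2}(c_+x^{ip}+c_-x^{-ip})$, where
\begin{equation}
c_\pm=\frac{\Gamma(1-2ik)\,\Gamma(\pm2ip)}
{\Gamma(\frac12-i\sigma\pm ip)\,\Gamma(\frac12+i\sigma-2ik\pm ip)}\;.
\end{equation}
The outgoing solution of (\ref{out}) is a multiple of the Whittaker function
$z^{-1}W_{i\sigma,ip}(-2i\sigma z)$. At small $z$ it behaves as
$z^{-1/2}(d_+z^{ip}+d_-z^{-ip})$, where
\begin{equation}
d_\pm\propto\frac{\Gamma(\mp2ip)\,(-2i\sigma)^{\pm ip}}
{\Gamma(\frac12-i\sigma\mp ip)}\;.
\end{equation}
The fluxes are $p(|c_-|^2-|c_+|^2)=k$ and $p(|d_+|^2-|d_-|^2)=1$. Using
$|\Gamma(\frac12+i\eta)|^2=\pi/\cosh\pi\eta$, the two ends have the
transmission coefficients
\begin{eqnarray}
{\cal T}_{\rm in}&=&1-\Big|\frac{c_+}{c_-}\Big|^2
=\frac{\sinh2\pi k\,\sinh2\pi p}{\cosh\pi(\sigma+p)\cosh\pi(2k-\sigma+p)}\;,
\nonumber\\
{\cal T}_{\rm out}&=&1-\Big|\frac{d_-}{d_+}\Big|^2
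=\frac{e^{\pi(\sigma-p)}\sinh2\pi p}{\cosh\pi(\sigma+p)}\;.\label{ends}
\end{eqnarray}

The error term in (\ref{thr}) has an $s$-integral $O(1/X+z_1)$ over
$[X,z_1/\delta]$. By variation of constants, the amplitudes of $e^{\pm ips}$
change across this range by a relative amount of the same order, whatever its
length. We let $\delta\to0$, and then $X\to\infty$ and $z_1\to0$. This gives
$|W|=2p\,|c_-d_+\delta^{ip}-c_+d_-\delta^{-ip}|+o(1)$, and therefore
\begin{equation}\label{FP}
{\cal T}=\frac{{\cal T}_{\rm in}{\cal T}_{\rm out}}
{|1-\xi\,\delta^{-2ip}|^2}+o(1)\;,\qquad\xi=\frac{c_+d_-}{c_-d_+}\;,
\end{equation}
with $|\xi|^2=(1-{\cal T}_{\rm in})(1-{\cal T}_{\rm out})\in(0,1)$. The throat
is a Fabry-Perot cavity, which accounts for the resonances seen in \cite{HZ}.
In particular, ${\cal T}$ has no limit at any fixed frequency above threshold.

Its integrals do converge. The series
\begin{equation}
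\frac1{|1-\xi\delta^{-2ip}|^2}=\frac1{1-|\xi|^2}
\Big[1+2\,{\rm Re}\sum_{N\ge1}\xi^Ne^{2iNp\ln(1/\delta)}\Big]
\end{equation}
converges uniformly on compact intervals of $p>0$, and $\xi$ is continuous and
independent of $\delta$. By the Riemann-Lebesgue lemma, only the constant term
survives integration over $p$. The dominating function controls the rest of the
range and the sum over modes. So in (\ref{Lr}) we may replace ${\cal T}$ by
$\overline{\cal T}$, where
\begin{equation}\label{avg}
\frac1{\overline{\cal T}}=\frac1{{\cal T}_{\rm in}}+\frac1{{\cal T}_{\rm out}}-1\;.
\end{equation}
This is the rule familiar from optics for two mirrors added incoherently.
Inserting (\ref{ends}) and expanding the products of hyperbolic functions gives
\begin{equation}
\overline{\cal T}=\frac{(e^{4\pi k}-1)\sinh2\pi p}
{e^{4\pi k}(\cosh2\pi p+e^{-2\pi\sigma})+\sinh2\pi\sigma}\;.
\end{equation}
The Planck denominator cancels. With $\sigma d\sigma=p\,dp$, the limiting power
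is
\begin{equation}\label{res4}
\lim_{u\to\infty}M^2L=\frac1{8\pi}\sum_{l,m}\int_0^\infty
\frac{p\,\sinh2\pi p\;dp}
{e^{4\pi k}(\cosh2\pi p+e^{-2\pi\sigma})+\sinh2\pi\sigma}\;,
\end{equation}
where
\begin{equation}
\sigma=\sqrt{p^2+\big(l+\tfrac12\big)^2}\;,\qquad
k=\frac{\sigma(1+\sqrt{1-j^2})-jm}{2\sqrt{1-j^2}}\;.
\end{equation}

For $j=0$ one has $k=\sigma$, and (\ref{res4}) settles the static case
$\alpha=1$. Its dominant term $l=0$, summed by hand with the trapezoidal rule
at step $0.1$, is about $2.84\times10^{-6}$. This agrees closely with the value
$2.85\times10^{-6}$ found in \cite{HZ} for nearly extremal holes. That paper
also identifies the limit with the power computed from the transmission
coefficient of the exactly extremal geometry. This coefficient is
${\cal T}_{\rm out}$, and $\overline{\cal T}<{\cal T}_{\rm out}$ by
(\ref{avg}), so the true limit is strictly smaller. Reflection at the bottom of
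the throat matters however long the throat is.

The limit also depends on how maximal charge is approached. It is positive for
each $j<1$. But the integrand is less than $pe^{-4\pi k}$, and
$k\ge(\sigma-l)r_+/\epsilon+l/2$ with $\sigma-l\ge1/2$. Since
$r_+/\epsilon\to\infty$ as $j\to1$, the right side of (\ref{res4}) then tends
to zero.

\section{conclusion}

We have determined the leading Hawking power near maximal charge for the three
families of dilaton black holes. The Stefan-Boltzmann scaling $L\propto AT_H^4$
holds for the static hole exactly when $\alpha<1$. For $\alpha\ge1$, and for
both rotating families at fixed $j<1$, it is replaced by $L\propto T_H^2$. If a
static hole evaporates quasi-statically at fixed charge through this field,
then its mass above extremality is $M-M_{\rm ext}\simeq\gamma r_+\delta/2$ for
$\alpha>0$. Our laws give $T_H\propto t^{-1/3}$ for every $0<\alpha<1$, and
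$\delta\to0$ in finite time for $\alpha\ge1$.

These are statements about emission on a fixed background, which requires
$T_H\ll M-M_{\rm ext}$. At any given $\delta>0$ this condition holds for a
sufficiently large black hole. When it fails, back-reaction becomes important
\cite{HW,AA}, and our results do not describe that final stage.

\end{document}
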